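\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
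\DeclareMathOperator{\map}{map}
\renewcommand{\labelenumi}{(\roman{enumi})}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{Nr}[equation]{}

\title[The relative Chern character and integral regulators]{Karoubi's relative Chern character and the integral syntomic and \'etale regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tamme showed that, for smooth schemes over the integers of a $p$-adic field, Karoubi's relative Chern character and the syntomic regulator form a commutative square. We prove that on continuous K-theory the relative Chern character is exactly the localization inverting $p$, and that its square with the integral syntomic or \'etale regulator is homotopy cartesian in an optimal range of degrees. No assumption on the singularities or on the reduction is needed. For smooth rigid spaces of dimension $d$ it follows, without Parshin's conjecture, that the relative Chern character computes the regulator on all of $K_i$ for $i\geq d+2$.
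\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The relative K-theory of a Banach algebra $A$ measures the difference between its algebraic and its topological K-theory. Karoubi \cite{Kar} compared it with continuous cyclic homology by means of the relative Chern character
\[
K_i^{\rel}(A)\to HC_{i-1}(A).
\]
For a $p$-adic field and $i=1$ this is the logarithm on the principal units, about which three facts are classical. First, the Bloch--Kato exponential turns it into the Kummer map. Second, it becomes bijective once $p$ is inverted. Third, Galois cohomology accounts for what is lost by inverting $p$: the kernel consists of the $p$-power roots of unity, and the image consists of the elements whose exponential is integral.

Let $R$ be a complete discrete valuation ring with fraction field $F$ of characteristic $0$ and perfect residue field $k$ of characteristic $p$. After work of Huber and Kings \cite{HK} on $\Spec R$, Tamme \cite{Tam} extended the first fact to every smooth $R$-scheme $Z$. He proved that for $i>0$ the square
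\[
\xymatrix{
K_i^{\rel}(Z)\ar[r]\ar[d]_{\ch^{\rel}_{n,i}} & K_i(Z)\ar[d]^{\ch^{\syn}_{n,i}}\\
H^{2n-i}_{\rel}(Z,n)\ar[r] & H^{2n-i}_{\syn}(Z,n)
}
\]
commutes, where $\ch^{\syn}$ is the rigid syntomic regulator \cite{Bes}. For projective $Z$ and finite $k$ he deduced the analogous statement for the \'etale regulator. These results require good reduction and have rational targets. They do not control the kernel or the image of $\ch^{\rel}$, and they rely on Parshin's conjecture to reach all of $K_i(Z)$.

In this paper we extend all three facts to rigid spaces $X$ over $F$ and their formal models $\fX$, with arbitrary singularities. For the second fact one has to pass to continuous K-theory $\hK$ (Remark \ref{rem:completion}). We write $\hK^{\rel}$ for the fibre of the map from $\hK$ to topological K-theory. For the third fact one needs integral regulators. The syntomic one is the cyclotomic trace to $TC(\fX)$, whose rationalization is the sum of the syntomic complexes of all weights \cite{AMMN}. The \'etale one is the map to $K^{\et}(X)=L_{K(1)}\hK(X)$. The roles of the map $H_{\rel}\to H_{\syn}$ and of the Bloch--Kato exponential are taken by maps $\partial$ and $\exp$ which come from \cite{AMMN} and are recalled in \ref{Nr:regulators}.

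We call a square of spectra \emph{cartesian in degrees $\geq m$} if the map from its initial vertex to the homotopy pullback is bijective on $\pi_i$ for $i\geq m$.

\begin{thm*}
Let $X$ be a quasi-compact separated rigid space of dimension $d$ over $F$, and let $\fX$ be any flat formal model of $X$.
\begin{enumerate}
\item For all $i$ the relative Chern character induces isomorphisms
\[
\hK_i^{\rel}(\fX)[1/p]\cong\hK_i^{\rel}(X)[1/p]\cong HC_{i-1}(X).
\]
The same holds for every $\Q_p$-Banach algebra, commutative or not.
\item The squares
\[
\xymatrix@C+0.3cm{
\hK^{\rel}(\fX)\ar[r]^-{\reg^{\syn}}\ar[d]_{\ch^{\rel}} & TC(\fX)\ar[d]\\
\Sigma HC(X)\ar[r]^-{\partial} & TC(\fX)[1/p]
}
\qquad
\xymatrix@C+0.3cm{
\hK^{\rel}(X)\ar[r]^-{\reg^{\et}}\ar[d]_{\ch^{\rel}} & K^{\et}(X)\ar[d]\\
\Sigma HC(X)\ar[r]^-{\exp} & K^{\et}(X)[1/p]
}
\]
commute. The first is cartesian in degrees $\geq\max(d,1)$, the second in degrees $\geq d+1$.
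\item For every $d\geq1$ both bounds are best possible.
\end{enumerate}
\end{thm*}

If $\fX$ is the completion of a smooth proper $R$-scheme $Z$, then $HC_{i-1}(X)=\bigoplus_nH^{2n-i}_{\rel}(Z,n)$, and our map restricts to Tamme's on $K_i^{\rel}(Z)$ (Theorem \ref{thm:Tamme}). The second square involves no model, in line with Besser's proposal reported in \cite{Tam}. It has the following consequences (see \ref{cor:sequence}, \ref{cor:log} and \ref{cor:all}).

\begin{cor*}
Let $X$ be as in the Theorem.
\begin{enumerate}
\item For $i\geq d+1$, a class $\xi\in HC_{i-1}(X)$ is the relative Chern character of an element of $\hK_i^{\rel}(X)$ if and only if $\exp(\xi)$ comes from $K_i^{\et}(X)$.
\item For every $n\geq1$ there is an exact sequence of \'etale sheaves on $X$
\[
0\to\Q_p/\Z_p(n)\to\widehat{\mathscr K}^{\rel}_{2n-1}\xrightarrow{\ch^{\rel}}\mathscr{HC}_{2n-2}\to0 .
\]
\item If $X$ is smooth and $i\geq d+2$, then $\hK_i(X)$ is the direct sum of $\hK_i^{\rel}(X)$ and its maximal $p$-divisible subgroup. If $\operatorname{pr}$ is the first projection, the rational \'etale regulator equals $\exp\circ\ch^{\rel}\circ\operatorname{pr}$ on all of $\hK_i(X)$.
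\end{enumerate}
\end{cor*}

We work throughout with the integral regulators just described. We do not compare them with Besser's rigid complexes, or $\exp$ with the normalization of Bloch and Kato, and no proof depends on such a comparison. For non-proper $Z$ the groups in Tamme's square also record conditions at infinity which the formal completion does not see.

\smallskip

The closest earlier results are due to Beilinson \cite{Bei} and to Antieau, Mathew, Morrow and Nikolaus \cite{AMMN}. They identify the continuous K-theory of a $p$-complete ring relative to $(p)$ rationally with cyclic homology. The equivalence of \cite{AMMN} is the main input for part (i) of the Theorem, where we add its identification with Karoubi's map and the passage to the generic fibre. Binda, Lundemo, Merici and Park \cite{BLMP} obtain a cartesian square for the $p$-completed and rationalized K-theory of generic fibres with a regular, log regular model. For singular $X$ one must not $p$-complete, since $p$-adic K-theory does not distinguish $F[\epsilon]$ from $F$. Part (iii) of the Corollary is related to the theorem of Colmez and Nizio\l{} \cite{CN} that, for semistable reduction, the Bloch--Kato exponential is rationally bijective in a stable range.

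Given (i), the bound for the first square follows from known vanishing theorems \cite{CMM,KStT}. For the second square we need to bound topological K-theory modulo $p$ when no regular model is available. We do this with the Bruhat--Tits buildings of the residue fields of $X$.

\smallskip

The paper is organized as follows. Section \ref{sec:K} introduces the K-theories. In Section \ref{sec:ch} we characterize the relative Chern character as the unique natural lift of the Goodwillie--Jones trace and deduce (i). Section \ref{sec:top} contains the bound for topological K-theory. Parts (ii) and (iii) and the applications are proved in Section \ref{sec:comparison}. In Section \ref{sec:Tamme} we check that our relative Chern character extends that of \cite{Tam}.

\subsection*{Notation}
We keep $R$, $F$ and $k$, and fix a uniformizer $\pi$. Formal schemes are flat, separated and topologically of finite type over $R$. Rigid spaces are quasi-compact and separated over $F$, and are regarded as adic spaces. Limits and colimits of spectra are homotopy limits and colimits, and $|\cdot|$ is geometric realization. A spectrum is \emph{$m$-truncated} if $\pi_i=0$ for $i>m$. We write $K$ for non-connective K-theory, $TC$ for $p$-completed topological cyclic homology, and $G(S,I)=\fib(G(S)\to G(S/I))$ for a functor $G$. Indexing is homological, so $K_i^{\tp}$ corresponds to $K^{-i}_{\tp}$ in \cite{Tam}.

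\section{Preliminaries on K-theory}\label{sec:K}

\begin{Nr}[Homotopy K-theory]\label{Nr:KH}
The functor $KH(S)=|K(S[\Delta^\bullet])|$ commutes with filtered colimits, is Morita invariant, and is invariant under nilpotent extensions. It satisfies excision, so $KH(S,I)=KH(I)$ depends only on the non-unital ring $I$ \cite{Wei89}. For regular noetherian rings, and for valuation rings \cite{KM}, it agrees with connective K-theory.

Put $N=\fib(K\to KH)$. Weibel's results on $NK_*$ \cite[\S5]{Wei81} give $N(S)[1/p]\simeq N(S[1/p])$ if $S$ has no $p$-torsion, and $N(S)[1/p]=0$ if $p$ is nilpotent in $S$. For rings in which $p$ is nilpotent, each relative K-group of a nilpotent ideal and each birelative K-group of a Milnor square is killed by a power of $p$ \cite{GH}.
\end{Nr}

\begin{Nr}[Continuous K-theory]
An \emph{adic ring} is an associative ring $B$ which is $p$-adically complete and has no $p$-torsion. We always write $A=B[1/p]$. Every unital $\Q_p$-Banach algebra is of this form. Following \cite{Mor,KST}, put $\hK(B)=\lim_nK(B/p^n)$, and let $\hK(A)$ be the pushout of $K(A)\leftarrow K(B)\to\hK(B)$. For non-commutative $A$ we regard $B$ as part of the data.

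We have $TC(B)\simeq\lim_nTC(B/p^n)$ \cite[\S5]{CMM}, so the cyclotomic trace extends to $\hK(B)$. The spectra $K(B/p^n,p)$ are $p$-complete by \ref{Nr:KH}. Hence McCarthy's theorem on nilpotent ideals gives
\begin{equation}\label{eq:DGM}
\hK(B,p):=\fib(\hK(B)\to K(B/p))\simeq TC(B,p).
\end{equation}
For commutative $B$ we also have, by \cite[Thm.~5.23]{CMM},
\begin{equation}\label{eq:continuity}
K(B)/p\simeq\hK(B)/p,\qquad\text{and hence}\qquad K(A)/p\simeq\hK(A)/p .
\end{equation}
\end{Nr}

\begin{dfn}
Let $B\la\Delta^q\ra$ be the $p$-adic completion of $B[\Delta^q]$, and let $A\la\Delta^q\ra=B\la\Delta^q\ra[1/p]$. For $S=B$ or $S=A$ put
\[
K^{\tp}(S)=|\hK(S\la\Delta^\bullet\ra)|,\qquad\hK^{\rel}(S)=\fib(\hK(S)\to K^{\tp}(S)).
\]
\end{dfn}

The usual simplicial homotopy shows that $K^{\tp}(S)\simeq K^{\tp}(S\la t\ra)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item There are a natural equivalence $K^{\tp}(B)\simeq KH(B/p)$ and a natural cofibre sequence $KH(pB)\to KH(A)\to K^{\tp}(A)$.
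\item The maps $\hK(B,p)\to\hK^{\rel}(B)\to\hK^{\rel}(A)$ become equivalences after inverting $p$. The second is an equivalence if $B$ is regular noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The fibre of $K^{\tp}(B)\to KH(B/p)$ is $|\lim_nK((B/p^n)[\Delta^\bullet],p)|$. The spectra in the limit are connective. In any bounded range of degrees the realization is therefore computed by a finite skeleton, and so it commutes with the limit. Thus the fibre is $\lim_nKH(B/p^n,p)=0$.

The map $B[\Delta^q]\to B\la\Delta^q\ra$ is an isomorphism modulo all powers of the central non-zero-divisor $p$. So it induces an equivalence on the fibres of $K(-)\to K(-[1/p])$ \cite[V.7]{Wei13}. Hence $\hK(A\la\Delta^q\ra)$ is the pushout of
\[
K(A[\Delta^q])\leftarrow K(B[\Delta^q])\to\hK(B\la\Delta^q\ra).
\]
After realization, $K^{\tp}(A)$ is the pushout of $KH(A)\leftarrow KH(B)\to KH(B/p)$.

(ii) By the above, the first map has cofibre $N(B/p)$, and the second has the same cofibre as $N(B)\to N(A)$. Now apply \ref{Nr:KH}.
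\end{proof}

Our $K^{\tp}$ is a non-connective form of the theory of Karoubi and Villamayor. The first equivalence is the analogue of Calvo's theorem \cite{Cal}, and it shows that for smooth $R$-schemes we recover the groups of \cite[\S2]{Tam}. The cofibre sequence is parallel to the one for analytic K-theory in \cite{KST}. A closely related cofibre is studied in \cite[\S8]{Sch}.

\begin{Nr}[Spaces]\label{Nr:spaces}
For commutative $A$ the possible $B$ form a filtered set, and $\hK(A)$ does not depend on the choice \cite[\S5]{KST}. Taking the colimit over $B$ makes our constructions functorial in $A$. The ring $A^{\circ\circ}$ of topologically nilpotent elements is nil modulo the union of the $pB$. So we get a cofibre sequence
\begin{equation}\label{eq:Ktop}
KH(A^{\circ\circ})\to KH(A)\to K^{\tp}(A).
\end{equation}

On affinoid $F$-algebras $\hK$ satisfies descent for finite affinoid coverings \cite[Thm.~3.5]{Mor}; see also \cite[Thm.~4.15]{DYZ}. This is a condition on finite limits. It is therefore inherited by $K^{\tp}$ and $\hK^{\rel}$, and it is preserved by exact functors such as $(-)[1/p]$ and $L_{K(1)}$. All these functors thus extend to sheaves on rigid spaces. The functors of $B$ extend to formal schemes by Zariski descent.

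A rigid space is a spectral space of finite Krull dimension, so every sheaf of spectra on it is hypercomplete \cite[Thm.~3.12]{CM}. In particular, if all stalks of a sheaf vanish, or are $m$-truncated, then the same holds for its sections.
\end{Nr}

\section{The relative Chern character}\label{sec:ch}

In this section all functors are functors from adic rings $B$ to spectra.

\begin{Nr}[Cyclic homology]
Let $HH(A)$ be the continuous Hochschild mixed complex of $A$ over $\Q_p$, with terms $A^{\widehat\otimes(j+1)}=(B^{\otimes(j+1)})^\wedge_p[1/p]$. It gives a fibre sequence
\[
\Sigma HC(A)\to HC^-(A)\to HP(A).
\]
The Goodwillie--Jones trace on $K(A)$ and the composite $\hK(B)\to TC(B)\to HC^-(B)^\wedge_p$ agree on $K(B)$. They define a map $\hK(A)\to HC^-(A)$, which we call the \emph{trace}.

By \cite[Cor.~3.9]{AMMN}, for every associative ring $B$ there is a natural cartesian square
\[
\xymatrix@R-0.2cm{
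TC(B)[1/p]\ar[r]\ar[d] & TC(B/p)[1/p]\ar[d]\\
HC^-(B)^\wedge_p[1/p]\ar[r] & HP(B)^\wedge_p[1/p]
}
\]
whose left vertical map is the canonical one. For adic $B$ the lower fibre is $\Sigma HC(B)^\wedge_p[1/p]=\Sigma HC(A)$. With \eqref{eq:DGM} we obtain a natural equivalence
\begin{equation}\label{eq:beta}
\beta\colon\hK(B,p)[1/p]\xrightarrow{\simeq}\Sigma HC(A)
\end{equation}
which lifts the trace.
\end{Nr}

\begin{Nr}[Overconvergent simplices]
Norm $A$ by $\|a\|=\inf\{p^{-n}:a\in p^nB\}$, and use the coordinates $t_1,\dots,t_q$ on $\Delta^q$. For $\rho>1$ let $A\la\Delta^q\ra_\rho$ be the algebra of series $\sum a_\nu t^\nu$ with $\|a_\nu\|\rho^{|\nu|}\to0$. Let $B\la\Delta^q\ra_\rho$ be its unit ball for the norm $\max\|a_\nu\|\rho^{|\nu|}$. The simplicial operators are affine substitutions with integer coefficients, so they do not increase this norm. For a functor $G$ put
\[
G^\dagger(B)=\varinjlim_{\rho\to1}|G(B\la\Delta^\bullet\ra_\rho)|.
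\]
This is exact in $G$, and there is a natural map $\eta\colon G\to G^\dagger$.
\end{Nr}

\begin{lemma}\label{lem:dagger}
We have $HC^\dagger=0$, and $\eta\colon HP\to HP^\dagger$ is an equivalence.
\end{lemma}

\begin{proof}
For fixed $j$, the simplicial group $A\la\Delta^\bullet\ra_\rho^{\widehat\otimes(j+1)}$ is a module over $\Z[\Delta^\bullet]$ through the first factor. Since $\pi_0\Z[\Delta^\bullet]=0$, it is acyclic. The cyclic complex has an exhaustive increasing filtration whose quotients are finite sums of such terms. Hence $HC^\dagger=0$.

For the second claim we show that $HP(A)\to\varinjlim_\rho HP(A\la\Delta^q\ra_\rho)$ is an equivalence for each $q$. A retraction is given by $t\mapsto0$. Let $1<\rho'<\rho$, and put $\sigma=\rho/\rho'$ and $A'=A\la\Delta^q\ra_{\rho'}$. Then $t\mapsto st$ is a continuous homomorphism from $A\la\Delta^q\ra_\rho$ to the algebra $A'\la s\ra_\sigma$ of series converging on the disc of radius $\sigma$. So it suffices to show that the evaluations $e_0,e_1\colon A'\la s\ra_\sigma\to A'$ agree on $HP_*$.

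Identify the variables $s$ of all tensor factors and then send $s^m$ to $1/(m+1)$. Since $\sigma>1$, this is bounded, and it gives a map of mixed complexes $I\colon HH(A'\la s\ra_\sigma)\to HH(A')$. We have $e_1-e_0=I\circ L_D$, where $L_D$ is the action of the bounded derivation $D=d/ds$. The homotopy formula of Rinehart and Goodwillie \cite[\S4.1]{Lod} involves only bounded operators, and it shows that $L_D$ is zero on $HP_*$.
\end{proof}

\begin{thm}\label{thm:iso}
Up to a contractible choice, the trace $\hK(A)\to HP(A)$ has a unique natural extension $\ch^{\tp}\colon K^{\tp}(A)\to HP(A)$. Let
\[
\ch^{\rel}\colon\hK^{\rel}(A)\to\Sigma HC(A)
\]
be the induced map on fibres. It is the unique natural lift of the trace, and it restricts to $\beta$ on $\hK(B,p)$. It induces equivalences
\[
\hK^{\rel}(B)[1/p]\simeq\hK^{\rel}(A)[1/p]\simeq\Sigma HC(A).
\]
\end{thm}

\begin{proof}
Let $f\colon\Sigma^jHC\to HP$ be a natural map. Then $\eta f\simeq f^\dagger\eta$ factors through $\Sigma^jHC^\dagger=0$, so $f$ is null by Lemma \ref{lem:dagger}. Thus the spectrum $\map(HC,HP)$ of natural maps is zero.

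Let $G$ be one of the functors $\hK(B,p)$ and $\hK^{\rel}(A)$. By \eqref{eq:beta} and Lemma \ref{lem:basic} we have $G[1/p]\simeq\Sigma HC$. As $p$ is invertible on $HP$, it follows that $\map(G,HP)=0$. For $G=\hK^{\rel}(A)$ this is the first assertion. For both $G$ it gives $\map(G,\Sigma HC)\simeq\map(G,HC^-)$, so lifts of the trace are unique. Hence $\ch^{\rel}$ restricts to $\beta$, and Lemma \ref{lem:basic}(ii) gives the last assertion.
\end{proof}

We call $\ch^{\rel}$ the \emph{relative Chern character}. By \ref{Nr:spaces} the theorem shows that $HC$ is a sheaf on rigid spaces, and it proves part (i) of the Theorem of the introduction.

\begin{rem}\label{rem:Karoubi}
This definition follows Karoubi's method. The homotopy $t\mapsto st$ with $|s|\leq1$ shows that $K^{\tp}(A)\simeq K^{\tp}(A\la\Delta^q\ra_\rho)$. This gives a map $K^\dagger(A)\to K^{\tp}(A)$. By naturality of $\eta$, its composite with $\ch^{\tp}$ is $K^\dagger(A)\to HP^\dagger(A)\simeq HP(A)$. So on the fibre of $K(A)\to K^\dagger(A)$ our map is the one obtained from the trace by homotopy invariance of periodic cyclic homology.
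\end{rem}

\begin{rem}\label{rem:completion}
The isomorphism fails if $\hK$ is replaced by $K$. We have $HC_1(\Q_p)=0$, whereas $K_2(\Z_p,p)\otimes\Q=K_2(\Z_p)\otimes\Q$ is not zero. Indeed, the symbol of two algebraically independent units has non-zero image in $\Omega^2_{\Q_p/\Q}$.
\end{rem}

\section{Topological K-theory modulo $p$}\label{sec:top}

We shall bound $K^{\tp}/p$ on stalks, so we begin with fields. Let $L$ be a field of characteristic $0$ with a valuation $v\colon L^\times\to\R$ such that $v(p)>0$. Denote by $V$, $\fm$, $\kappa$ and $\Gamma$ the valuation ring, its maximal ideal, the residue field and the value group. In accordance with \eqref{eq:Ktop} we put
\[
K^{\tp}(L)=\cofib(KH(\fm)\to KH(L)),\qquad s(L)=\dim_{\Fp}\Gamma/p\Gamma+\dim_\kappa\Omega^1_\kappa .
\]

\begin{prop}\label{prop:field}
The spectrum $K^{\tp}(L)/p$ is $s(L)$-truncated.
\end{prop}

For discrete $v$ this follows from Quillen's d\'evissage and \cite{GL}, and for perfectoid $L$ see \cite{AMM}. We need it for all residue fields of a rigid space.

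A \emph{lattice} in a finite-dimensional $L$-vector space $W$ is the $V$-span of a basis. A basis is \emph{adapted} to a lattice if suitable multiples of its elements span the lattice. Let $\mathscr B(W)$ be the simplicial set whose $q$-simplices are the tuples $(\Lambda_0,\dots,\Lambda_q)$ of lattices with a common adapted basis. The next proof uses the space of norms of Goldman and Iwahori \cite{GI}, and the sets $M$ in it are the membranes of \cite{KT}.

\begin{lemma}\label{lem:building}
The simplicial set $\mathscr B(W)$ is contractible.
\end{lemma}

\begin{proof}
Let $S\subset W\setminus\{0\}$ be a finite spanning set. Let $\mathscr B_S$ consist of the tuples with a common adapted basis $\bb\subset S$. Since $\mathscr B(W)$ is the filtered union of the $\mathscr B_S$, it suffices to treat these. Now $\mathscr B_S$ is covered by one simplicial subset for each $\bb$. Any intersection of these subsets consists of all tuples from some set of lattices, so it is empty or contractible. Thus $\mathscr B_S$ is equivalent to the nerve of this covering.

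By a norm we mean a function $\alpha\colon W\to\R\cup\{\infty\}$ with $\alpha(cw)=v(c)+\alpha(w)$ and $\alpha(w+w')\geq\min(\alpha(w),\alpha(w'))$. For a basis $\bb\subset S$ and $x\in\R^{\bb}$ put
\[
\alpha_{\bb,x}\Bigl(\sum c_bb\Bigr)=\min_{b\in\bb}\,(v(c_b)+x_b).
\]
This is the smallest norm with $\alpha(b)\geq x_b$ for all $b\in\bb$. A lattice $\Lambda$ corresponds to the norm $w\mapsto\max\{v(c):w\in c\Lambda\}$. The lattices to which $\bb$ is adapted give exactly the $\alpha_{\bb,x}$ with $x\in\Gamma^{\bb}$.

Let $M_{\bb}=\{\alpha_{\bb,x}:x\in\R^{\bb}\}$ and $M=\bigcup_{\bb\subset S}M_{\bb}$. By minimality, $\alpha\mapsto\alpha|_S$ embeds $M$ in $\R^S$, and $M_{\bb}$ becomes the graph of a piecewise linear function on $\R^{\bb}$. Again by minimality, norms $\alpha_{\bb_1,x^1},\dots,\alpha_{\bb_m,x^m}$ coincide if and only if
\[
\alpha_{\bb_i,x^i}(b')\geq x^j_{b'}\qquad\text{for all $i,j$ and all $b'\in\bb_j$.}
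\]
This is a finite system of inequalities $x^j_{b'}-x^i_b\leq\gamma$ with $\gamma\in\Gamma$. So $\bigcap_iM_{\bb_i}$ is homeomorphic to a convex set. Such a system is solvable, in $\R$ or equally in $\Gamma$, if and only if the associated weighted directed graph has no cycle of negative weight: the weights of shortest paths then give a solution. Hence the polyhedral covering $(M_{\bb})$ of $M$ has the same nerve as our covering of $\mathscr B_S$. By the nerve theorem, $\mathscr B_S\simeq M$.

It remains to retract $\R^S$ onto $M$. Fix a volume form on $W$. Given $y\in\R^S$, choose a basis $\bb\subset S$ minimizing $v(\det\bb)-\sum_{b\in\bb}y_b$. If $w=\sum c_bb$ lies in $S$, then Cramer's rule and the choice of $\bb$ give $v(c_b)+y_b\geq y_w$ for all $b$. So $r(y)=\alpha_{\bb,y|_{\bb}}$ is the smallest norm with $\alpha(w)\geq y_w$ for all $w\in S$. In particular $r(y)$ does not depend on the choice of $\bb$, and $r$ is the identity on $M$. Finally $r$ is continuous, because it is so on each of the finitely many closed sets on which a given $\bb$ is minimizing.
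\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
Let $\cN_q$ be the $V$-linear additive category of vector spaces $W$ equipped with a $q$-simplex of $\mathscr B(W)$. Its morphisms are the linear maps respecting each $\Lambda_j$. These form a simplicial category augmented to $L$-vector spaces, and $\cN_0$ is the category of finite free $V$-modules. Write $\cN_q\otimes\kappa$ for the category with the same objects and with morphisms reduced modulo $\fm$.

\emph{Step 1: $KH(L)$ is a retract of $|KH(\cN_\bullet)|$, compatibly with the maps from $KH(V)$.}
Let $K^\oplus$ be the group completion of the groupoid of objects of an additive category. The realization of the groupoids of objects of $\cN_\bullet$ is $\coprod_m|\mathscr B(L^m)|_{h\GL_m(L)}$. By Lemma \ref{lem:building} this is $\coprod_mB\GL_m(L)$. Group completion commutes with realization. The claim now follows from the diagram
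\[
\xymatrix@R-0.2cm{
K^\oplus(V)\ar[r]\ar[d]_{\simeq} & |K^\oplus(\cN_\bullet)|\ar[r]^-{\simeq}\ar[d] & K^\oplus(L)\ar[d]^{\simeq}\\
KH(V)\ar[r] & |KH(\cN_\bullet)|\ar[r] & KH(L).
}
\]

\emph{Step 2: the degeneracy $\cN_0\to\cN_q$ identifies $KH(\fm)$ with the fibre of $KH(\cN_q)\to KH(\cN_q\otimes\kappa)$.}
Every object of $\cN_q$ is a sum of objects of rank one. These are classified by their \emph{type} in $\Gamma^{q+1}/\Gamma=B_q\Gamma$. Hence $KH(\cN_q)$ is the filtered colimit of the $KH(E)$ for the rings
\[
E=\operatorname{End}(\ell_1\oplus\dots\oplus\ell_m)\subset M_m(L),
\]
where the $\ell_j$ have rank one and distinct types, and $\ell_1=(L;V,\dots,V)$. The matrix entries $E_{ij}$ are principal fractional ideals. We have $E_{ii}=V$, and $E_{ij}E_{ji}\subset\fm$ for $i\neq j$. We must show that the inclusion of the first corner induces an equivalence $KH(\fm)\to KH(\fm E)$.

Let $E'\subset E''$ be subrings of $M_m(L)$ which are lattices. For large $n$, the set $I=p^nE''$ is an ideal in both $\fm E'$ and $\fm E''$. As $v$ is real valued, both quotients are filtered unions of nilpotent rings. So $KH(\fm E')\simeq KH(I)\simeq KH(\fm E'')$. Apply this to $E\supset E\cap M_m(V)\subset M_m(V)$. These inclusions respect the first corner, and for $M_m(V)$ the claim is Morita invariance.

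\emph{Step 3.}
By the first two steps, $K^{\tp}(L)$ is a retract of $|KH(\cN_\bullet\otimes\kappa)|$. Let $\cD_q$ be the category of objects of $\cN_q$ with a decomposition $\bigoplus_{\tau\in B_q\Gamma}W_\tau$, where $W_\tau$ is a sum of rank one objects of type $\tau$. Morphisms are required to respect the decomposition. A simplicial operator acts by merging the summands whose types have the same image. So $\cD_\bullet\to\cN_\bullet$ is a simplicial functor.

On endomorphism rings, $\cD_q\otimes\kappa\to\cN_q\otimes\kappa$ is the inclusion of the diagonal $\kappa^m\to E/\fm E$. The off-diagonal part of $E/\fm E$ is an ideal whose $m$-th power is zero, because $E_{ij}E_{ji}\subset\fm$. Therefore
\[
KH(\cN_q\otimes\kappa)\simeq KH(\cD_q\otimes\kappa)\simeq\bigoplus_{B_q\Gamma}K(\kappa).
\]
On each summand a simplicial operator acts by a $\kappa$-linear self-equivalence of the category of $\kappa$-vector spaces, which is isomorphic to the identity. So the spectral sequence of the realization modulo $p$ has
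\[
E^2_{a,b}=H_a(\Gamma,K_b(\kappa;\Z/p))=\textstyle\bigwedge^a\Gamma\otimes K_b(\kappa;\Z/p).
\]
By Geisser and Levine \cite{GL} and the theorem of Bloch--Kato--Gabber, $K_b(\kappa;\Z/p)$ embeds in $\Omega^b_\kappa$. Thus $E^2_{a,b}=0$ for $a+b>s(L)$.
\end{proof}

\begin{Nr}[Points]\label{Nr:points}
Let $x$ be a point of a rigid space of dimension $d$. Let $L$ be the residue field of the local ring $\OO_x$, with the real valuation that defines its topology. The stalk $\OO_x^{\circ\circ}$ is the preimage of $\fm$ in $\OO_x$. Indeed, if $v(f(x))>0$, then $\{|f^n|\leq|p|\}$ is a neighbourhood of $x$ for large $n$.

The non-unital ring $\OO_x^{\circ\circ}$ is henselian, being a filtered colimit of henselian rings. Hence so are its quotient $\fm$ and the maximal ideal of $\OO_x$. Thus $\OO_x$ is henselian, and $L$ has the same absolute Galois group as its completion $\widehat L$.

By Noether normalization, $\widehat L$ is finite over the completion of a subfield of transcendence degree $\leq d$ over $F$. Abhyankar's inequality gives $\dim_\Q(\Gamma\otimes\Q)+\operatorname{trdeg}(\kappa/k)\leq d+1$. Since $k$ is perfect, we have $\dim\Omega^1_\kappa\leq\operatorname{trdeg}(\kappa/k)$ and $\cd_pF\leq2$. Using \cite[II.4]{Ser} for the cohomological dimensions, we conclude that
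\begin{equation}\label{eq:bounds}
s(L)\leq d+1,\qquad\cd_pL\leq d+2 .
\end{equation}
\end{Nr}

\begin{thm}\label{thm:top}
If $X$ is a rigid space of dimension $d$, then $K^{\tp}(X)/p$ is $(d+1)$-truncated.
\end{thm}

\begin{proof}
By \eqref{eq:Ktop}, the stalk of $K^{\tp}$ at $x$ is the cofibre of $KH(\OO_x^{\circ\circ})\to KH(\OO_x)$. By excision we may divide both rings by the maximal ideal of $\OO_x$. So the stalk is $K^{\tp}(L)$. Now apply Proposition \ref{prop:field}, \eqref{eq:bounds} and \ref{Nr:spaces}.
\end{proof}

\section{Comparison with the syntomic and \'etale regulators}\label{sec:comparison}

\subsection*{The regulators}

\begin{Nr}\label{Nr:regulators}
The \emph{syntomic regulator} $\reg^{\syn}\colon\hK(B)\to TC(B)$ is the cyclotomic trace. For commutative $B$ its target is filtered by the integral syntomic complexes \cite{BMS}. After inverting $p$ it is the sum of the shifted rational Fontaine--Messing complexes \cite[Cor.~H]{AMMN}. We put
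\[
\partial\colon\Sigma HC(A)\xrightarrow{\beta^{-1}}TC(B,p)[1/p]\to TC(B)[1/p].
\]

The \emph{\'etale regulator} $\reg^{\et}\colon\hK(A)\to K^{\et}(A)=L_{K(1)}\hK(A)$ is the $K(1)$-localization at $p$. For affinoid $A$ the target is $L_{K(1)}K(A)$ by \eqref{eq:continuity}. It is the abutment of Thomason's spectral sequence with terms $H^a_{\et}(A,\Z_p(n))$ \cite{Tho}.

The spectra $K(B/p)$ and $TC(B/p)$ are $K(\Fp)$-modules, hence $K(1)$-acyclic. By \eqref{eq:DGM}, $\reg^{\syn}$ is therefore a $K(1)$-equivalence. As in \cite{BCM}, this gives a period map
\[
TC(B)\to L_{K(1)}TC(B)\simeq L_{K(1)}\hK(B)\to K^{\et}(A)
\]
which is compatible with the two regulators. We define $\exp\colon\Sigma HC(A)\to K^{\et}(A)[1/p]$ as the composite of $\partial$ with the period map. The name reflects the fact that for perfectoid rings the fibre sequence containing $\partial$ gives the fundamental exact sequence of $p$-adic Hodge theory \cite{AMMN}. All these maps globalize by \ref{Nr:spaces}.
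\end{Nr}

\begin{Nr}\label{Nr:known}
We use three known results.
\begin{itemize}
\item[(a)] If $Y$ is of finite type and of dimension $d$ over $k$, then $KH(Y)/p$ is $d$-truncated \cite[\S4]{KStT}.
\item[(b)] If $\operatorname{Spf}B$ is a formal scheme with special fibre of dimension $\leq d$, then $K(B)/p\to TC(B)/p$ is bijective on $\pi_i$ for $i\geq\max(d,1)$ \cite[Thm.~C]{CMM}.
\item[(c)] If $L$ is a field of characteristic $0$ with $\cd_pL\leq d+2$, where $d\geq0$, then $K(L)/p\to L_{K(1)}K(L)/p$ is bijective on $\pi_i$ for $i\geq d+1$. This is the Lichtenbaum--Quillen conjecture, a consequence of the theorem of Rost and Voevodsky; see \cite{RO,CM}.
\end{itemize}
\end{Nr}

\begin{lemma}\label{lem:LQ}
For a rigid space $X$ of dimension $d$, the fibre of $\hK(X)/p\to K^{\et}(X)/p$ is $d$-truncated.
\end{lemma}

\begin{proof}
The functors $K(-)/p$ and $L_{K(1)}K(-)/p$ commute with filtered colimits. By \eqref{eq:continuity}, the map on stalks is therefore $K(\OO_x)/p\to L_{K(1)}K(\OO_x)/p$. By Gabber's rigidity theorem \cite{Gab} we may replace the henselian local ring $\OO_x$ by its residue field. Now use \eqref{eq:bounds} and \ref{Nr:known}(c).
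\end{proof}

\subsection*{The comparison}
To treat both squares at once, let $\fX$ be a formal scheme with generic fibre $X$ of dimension $d$, and let $(Y,T,\reg,\delta,m)$ be one of
\[
(\fX,\,TC,\,\reg^{\syn},\,\partial,\,\max(d,1)),\qquad(X,\,K^{\et},\,\reg^{\et},\,\exp,\,d+1).
\]

\begin{thm}\label{thm:main}
There is a natural commutative square
\[
\xymatrix@C+0.3cm{
\hK^{\rel}(Y)\ar[r]^-{\reg}\ar[d]_{\ch^{\rel}} & T(Y)\ar[d]\\
\Sigma HC(X)\ar[r]^-{\delta} & T(Y)[1/p].
}
\]
If $P$ is the pullback, then $\hK_i^{\rel}(Y)\to\pi_iP$ is bijective for $i\geq m$ and injective for $i=m-1$. For $\fX=\operatorname{Spf}R\la t_1^{\pm1},\dots,t_d^{\pm1}\ra$ with $d\geq1$ it is not surjective for $i=m-1$.
\end{thm}

\begin{proof}
Since $p$ is invertible on the lower right corner, Lemma \ref{lem:basic}(ii) allows us to compare the two composites, as natural maps on adic rings, after restriction to $\hK(B,p)$. There $\ch^{\rel}=\beta$ by Theorem \ref{thm:iso}, and they agree by the definition of $\delta$.

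Let $C$ be the fibre of $\hK^{\rel}(Y)\to P$. By Theorem \ref{thm:iso} both vertical maps become equivalences after inverting $p$. So the homotopy groups of $C$ are $p$-power torsion. The lower row vanishes modulo $p$. Hence $P/p\simeq T(Y)/p$, and there is a fibre sequence
\[
\Sigma^{-1}K^{\tp}(Y)/p\to C/p\to\fib\bigl(\hK(Y)/p\to T(Y)/p\bigr).
\]
Both outer terms are $(m-1)$-truncated. For $Y=X$ this is Theorem \ref{thm:top} and Lemma \ref{lem:LQ}. For $Y=\fX$ it follows from $K^{\tp}(\fX)\simeq KH(\fX_k)$, from \eqref{eq:continuity}, and from \ref{Nr:known}(a) and (b). So $\pi_i(C/p)=0$ for $i\geq m$. This group surjects onto the $p$-torsion of $\pi_{i-1}C$. Hence $\pi_jC=0$ for $j\geq m-1$, which proves the assertions on bijectivity and injectivity.

Now let $B=R\la t_1^{\pm1},\dots,t_d^{\pm1}\ra$. Put $\xi=\{t_1,\dots,t_d\}\in K_m(B)$ in the first case, and $\xi=\{\pi,t_1,\dots,t_d\}\in K_m(A)$ in the second. The symbol $\{t_1,\dots,t_d\}$ is non-zero in $K_d(B/\pi;\Z/p)$, since iterated residues send it to $\pm1\in K_0(k;\Z/p)$. By Lemma \ref{lem:basic}(i), the boundary map $K(A)\to\Sigma K(B/\pi)$ of the localization sequence factors through $K^{\tp}(A)$. So in both cases $\xi$ has non-zero image in $\pi_m(K^{\tp}(Y)/p)$.

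We saw above that $\pi_m(\hK(Y)/p)\to\pi_m(T(Y)/p)$ is injective. Hence $\reg(\xi)$ is not in the image of $\pi_m(\hK^{\rel}(Y)/p)\to\pi_m(P/p)$. If $\hK_i^{\rel}(Y)\to\pi_iP$ were bijective for $i=m-1$ as well as for $i=m$, that map would be bijective by the five lemma.
\end{proof}

\subsection*{Applications}
Write $K_i^{\et}(X;\Q_p/\Z_p)$ for the homotopy groups of the cofibre of $K^{\et}(X)\to K^{\et}(X)[1/p]$. The pullback $P$ is the fibre of the map from $\Sigma HC(X)$ to this cofibre. So the theorem determines the kernel and the image of the relative Chern character.

\begin{cor}\label{cor:sequence}
For a rigid space $X$ of dimension $d$ and $i\geq d+1$, the sequence
\begin{multline*}
HC_i(X)\xrightarrow{\exp}K^{\et}_{i+1}(X;\Q_p/\Z_p)\to\hK_i^{\rel}(X)\\
\xrightarrow{\ch^{\rel}}HC_{i-1}(X)\xrightarrow{\exp}K_i^{\et}(X;\Q_p/\Z_p)
\end{multline*}
is exact.\qed
\end{cor}

Locally for the \'etale topology the restriction on the degree disappears. Let $\widehat{\mathscr K}^{\rel}_i$ and $\mathscr{HC}_i$ be the \'etale sheaves associated with $\hK_i^{\rel}$ and $HC_i$.

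\begin{cor}\label{cor:log}
On any rigid space and for every $n\geq1$, the relative Chern character gives an isomorphism $\widehat{\mathscr K}^{\rel}_{2n}\cong\mathscr{HC}_{2n-1}$ and an exact sequence
\[
0\to\Q_p/\Z_p(n)\to\widehat{\mathscr K}^{\rel}_{2n-1}\to\mathscr{HC}_{2n-2}\to0 .
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:iso}, the cofibre $Q$ of $\ch^{\rel}$ is $\hK^{\rel}$ with coefficients in $\Q_p/\Z_p$. At a geometric point the stalks of $\hK/p$ and $K^{\tp}/p$ are, as before, $K(L)/p$ and $K^{\tp}(L)/p$. Now $L$ is algebraically closed, so $s(L)=0$. Moreover $KH(\fm)=K(V,\fm)$ has no homotopy in degrees $\leq0$. By Proposition \ref{prop:field}, $K^{\tp}(L)/p$ is therefore the degree zero part of $K(L)/p$. By the theorems of Gabber and Suslin \cite{Gab,Sus}, the homotopy sheaves of $Q$ are thus $\Q_p/\Z_p(n)$ in degree $2n\geq2$, and zero otherwise.

It remains to show that the map $\mathscr{HC}_{2n-1}\to\Q_p/\Z_p(n)$ in the long exact sequence is zero. The rings of the affinoid \'etale neighbourhoods map to the Banach algebra $\widehat L$. By \eqref{eq:continuity} and \cite{Sus}, this identifies the stalk of $Q$ with $Q(\widehat L)$. So on stalks our map factors through $HC_{2n-1}(\widehat L)$. This group vanishes, because the $p$-completed Hochschild homology of a perfectoid ring is concentrated in even degrees \cite[\S6.1]{BMS}.
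\end{proof}

To pass from relative classes to all classes we need one more property of smooth spaces.

\begin{prop}\label{prop:complete}
If $X$ is a smooth rigid space, then $\hK^{\rel}(X)$ is $p$-complete.
\end{prop}

\begin{proof}
Let $G$ be the limit of $\cdots\xrightarrow{p}\hK^{\rel}\xrightarrow{p}\hK^{\rel}$. We have to show that the sheaf $G$ vanishes on smooth spaces. Primes other than $p$ act invertibly on $\hK^{\rel}$ by Theorem \ref{thm:iso}, so $G$ takes values in rational spectra. We make two observations.

First, $G(A)=0$ if $B$ is strictly semistable over the integers of a finite extension of $F$, with uniformizer $\pi'$ say. Indeed, $B$ is regular, so Lemma \ref{lem:basic} gives a fibre sequence
\[
\lim_nK(B/p^n,\pi')\to\hK^{\rel}(A)\to N(B/\pi').
\]
The first term is $p$-complete by \ref{Nr:KH}. The ring $B/\pi'$ is built from regular rings by finitely many Milnor squares. So by \ref{Nr:KH} each homotopy group of the last term is killed by a power of $p$.

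Second, $G(A)\to G(A')$ is injective on homotopy groups if the $A$-algebra $A'$ has a finite basis $1,e_2,\dots,e_r$. Indeed, for large $n$ the elements $1,p^ne_2,\dots,p^ne_r$ span a subring $B'$ which is free over $B$. Restriction of scalars gives compatible transfers on all terms in the definition of $\hK^{\rel}(A')$. The composite of pullback and transfer is multiplication by $r$.

We now show that $G_x=0$ for all points $x$ of all smooth spaces, by induction on the rank of the valuation $x$. Let $U$ be an affinoid neighbourhood of $x$ and $\xi\in\pi_jG(U)$. By Hartl's theorem \cite{Har}, $U$ has a finite \'etale-topology covering by affinoids with strictly semistable models over finite extensions of $F$. So $\xi$ vanishes on an \'etale neighbourhood of $x$. An \'etale map is locally an open immersion followed by a finite \'etale map \cite[Lemma~2.2.8]{Hub}. After shrinking $U$, we therefore find a finite \'etale Galois covering $f\colon U'\to U$ such that $f^*\xi$ vanishes in the stalk at one point over $x$, and hence at all of them. We may assume that the second observation applies to $f$.

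The stalk $(f_*G)_x$ is the spectrum of sections of $G$ on the preimage of the set of generizations of $x$. This preimage is a finite space. Its points outside the closed discrete subset $f^{-1}(x)$ have smaller rank than $x$. By induction, $(f_*G)_x=\prod_{f(z)=x}G_z$. Thus $f^*\xi=0$ after shrinking $U$ once more, and then $\xi=0$. So all stalks of $G$ vanish, and $G=0$ by \ref{Nr:spaces}.
\end{proof}

\begin{cor}\label{cor:all}
Let $X$ be a smooth rigid space of dimension $d$, and let $i\geq d+2$. Then $\reg^{\et}\colon\hK_i^{\rel}(X)\to K_i^{\et}(X)$ is an isomorphism, and
\[
\hK_i(X)=\hK_i^{\rel}(X)\oplus D,
\]
where $D\cong K_i^{\tp}(X)$ is the maximal $p$-divisible subgroup. For every $\xi\in\hK_i(X)$, with first component $\xi'$, we have $\reg^{\et}(\xi)=\exp(\ch^{\rel}(\xi'))$ in $K_i^{\et}(X)[1/p]$.
\end{cor}

\begin{proof}
The fibre of $\hK^{\rel}(X)\to K^{\et}(X)$ is $p$-complete by Proposition \ref{prop:complete}. Modulo $p$ it is the $d$-truncated spectrum $C/p$ from the proof of Theorem \ref{thm:main}. So it is $d$-truncated. Hence the map is bijective on $\pi_i$ and injective on $\pi_{i-1}$. It follows that
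\[
0\to\hK_i^{\rel}(X)\to\hK_i(X)\to K_i^{\tp}(X)\to0
\]
is exact, and that the kernel $D$ of $\reg^{\et}$ is a complement of $\hK_i^{\rel}(X)$. The group $D$ is $p$-divisible by Theorem \ref{thm:top}. It is maximal, since a homotopy group of a $p$-complete spectrum has no non-zero $p$-divisible subgroup. The formula follows from Theorem \ref{thm:main}.
\end{proof}

In particular, the formula applies to the image of every class in the algebraic K-group $K_i$ of a smooth proper variety over $F$, whatever its reduction.

\section{Comparison with Tamme's construction}\label{sec:Tamme}

\begin{Nr}
For an affinoid $F$-algebra $A$, let $\Omega^*_A$ be the continuous de Rham complex over $F$. The map of mixed complexes $a_0\otimes\dots\otimes a_j\mapsto\frac1{j!}a_0\,da_1\cdots da_j$ induces maps from $HC^-(A)$ to $\Omega_A^{\geq n}[2n]$ and from $HP(A)$ to $\Omega_A^*[2n]$. On fibres it gives
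\begin{equation}\label{eq:HKR}
\Sigma HC(A)\to\bigoplus_{n\geq1}\Omega_A^{<n}[2n-1].
\end{equation}
For smooth $A$ this is an equivalence. Indeed, choose $B$ topologically of finite type over $R$. The completed cotangent complex of $R/\Z$ is killed by a power of $p$, because $k$ is perfect. That of $B/R$ is pseudo-coherent and becomes $\Omega^1_A$ after inverting $p$ \cite[Ch.~7]{GR}. So the Hochschild--Kostant--Rosenberg filtration gives $HH_j(A)=\Omega_A^j$. Thus for a smooth rigid space $X$ we have
\[
HC_{i-1}(X)\cong\bigoplus_{n\geq1}\mathbb H^{2n-i-1}(X,\Omega^{<n}).
\]

The composite $K\to HC^-\to\Omega^{\geq n}[2n]$ is already defined for all commutative $F$-algebras, using K\"ahler differentials. On $B\GL$ it is therefore given by a class in $H^{2n}(B_\bullet\GL_F,\Omega^{\geq n})=H^{2n}_{\dR}(B_\bullet\GL_F)$. This class is the universal Chern character class $\ch_n^{\dR}$ \cite{Kar,Wei93}. Here we fix the sign of the periodicity operator so that first Chern classes agree with those of \cite{Tam}.
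\end{Nr}

\begin{Nr}\label{Nr:Tamme}
We recall the construction of \cite[\S\S2, 4]{Tam}. Let $Z=\Spec S$ be smooth over $R$. Let $S^\dagger$ be the weak completion of $S$, and let $B$ be its $p$-adic completion. Then $K_i^{\rel}(Z)=\pi_i\Phi(S)$, where $\Phi(S)$ is the homotopy fibre of the upper row of
\begin{equation}\label{eq:TammeSquare}
\begin{split}
\xymatrix@R-0.2cm{
|B\GL(S[\Delta^\bullet])|\ar[r]\ar[d] & |B\GL(S^\dagger\la\Delta^\bullet\ra^\dagger)|\ar[d]\\
\Fil^nR\Gamma_{\dR}(Z_F)[2n]\ar[r] & \Omega^*_{S^\dagger[1/p]}[2n].
}
\end{split}
\end{equation}
We suppress $\Omega^\infty$ from the notation. The vertical maps come from $\ch_n^{\dR}$ and the homotopy invariance of the lower row. The fibre of the lower row is $R\Gamma_{\rel}(Z,n)[2n]$, and $\ch^{\rel}_{n,i}$ is induced by the map on fibres. In \cite{Tam} the upper fibre is modelled by means of $E_\bullet\GL_r$, and the relative class used there is $\ch_n^{\dR}$ together with its unique trivialization on $E_\bullet\GL_r$. There is no $\lim^1$ ambiguity in passing to $r=\infty$, since $B_\bullet\GL_r$ has no cohomology in odd degrees.

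The maps $KH(S)\simeq K(S)\to\hK(B)$ and $|K(S^\dagger\la\Delta^\bullet\ra^\dagger)|\to|K^{\tp}(B\la\Delta^\bullet\ra)|\simeq K^{\tp}(B)$ induce a natural map $\Phi(S)\to\hK^{\rel}(B)$. Restriction of forms gives a natural map $R\Gamma_{\rel}(Z,n)\to\Omega_A^{<n}[-1]$.

For a general smooth separated $Z$ of finite type, $K_i^{\rel}(Z)$ is defined by homotopy limits of $\Phi$ over affine coverings. The functor $R\Gamma_{\rel}(-,n)$ satisfies Zariski descent. So the map on fibres in \eqref{eq:TammeSquare} gives a map $K_i^{\rel}(Z)\to H^{2n-i}_{\rel}(Z,n)$ which is natural in $Z$. By naturality it is the map that \cite{Tam} defines using a Jouanolou torsor.
\end{Nr}

\begin{thm}\label{thm:Tamme}
Let $Z$ be a smooth separated $R$-scheme of finite type, with formal completion $\fX$, and let $X$ be the generic fibre of $\fX$. For $i,n\geq1$ the square
\[
\xymatrix{
K_i^{\rel}(Z)\ar[r]\ar[d]_{\ch^{\rel}_{n,i}} & \hK_i^{\rel}(\fX)\ar[d]^{\ch^{\rel}}\\
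H^{2n-i}_{\rel}(Z,n)\ar[r] & \mathbb H^{2n-i-1}(X,\Omega^{<n})
}
\]
commutes. If $Z$ is proper, the lower map is an isomorphism.
\end{thm}

\begin{proof}
The last assertion is GAGA. For the first, it suffices by \ref{Nr:Tamme} to show that the two maps $\Phi(S)\to\Omega_A^{<n}[2n-1]$ are homotopic, naturally in $S$. Let $\Phi^\flat(S)$ be the fibre obtained by putting $B\GL(S)$ in the upper left corner of \eqref{eq:TammeSquare}. The map $\Phi^\flat(S)\to\Phi(S)$ is a homology equivalence \cite[\S6]{Tam}. Since the target is a complex, we may restrict both maps to $\Phi^\flat(S)$.

A dagger algebra is functorially a filtered colimit of affinoid algebras. We extend the functors $K^{\tp}$ and $\Omega^*$, and the map $\ch^{\tp}$, to dagger algebras by taking this colimit. Put $S_q=S^\dagger\la\Delta^q\ra^\dagger[1/p]$. Naturality of $\ch^{\tp}$ gives a commutative diagram
\[
\xymatrix@R-0.2cm{
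B\GL(S)\ar[rr]\ar[d] && |B\GL(S^\dagger\la\Delta^\bullet\ra^\dagger)|\ar[d]\\
K(S_0)\ar[r]\ar[d] & K^{\tp}(S_0)\ar[r]^-{\simeq}\ar[d]^{\ch^{\tp}} & |K^{\tp}(S_\bullet)|\ar[d]^{\ch^{\tp}}\\
\Omega^{\geq n}_{S_0}[2n]\ar[r] & \Omega^*_{S_0}[2n]\ar[r]^-{\simeq} & |\Omega^*_{S_\bullet}|[2n].
}
\]
The marked maps are equivalences by Remark \ref{rem:Karoubi} and by the overconvergent Poincar\'e lemma.

Since $\ch^{\tp}$ extends the trace, the outer rectangle, together with its homotopy, is the one induced by $\ch_n^{\dR}$. So on horizontal fibres it gives Tamme's map $\Phi^\flat(S)\to\Omega^{<n}_{S_0}[2n-1]$. The diagram factors this map through the map on horizontal fibres of the lower left square. Under the completion $S_0\to A$, that square maps to the one which defines the component of $\ch^{\rel}$ in $\Omega_A^{<n}[2n-1]$. This gives the required natural homotopy.
\end{proof}

By \cite[\S6]{Tam}, for affine $Z$ our map therefore also extends the one that Karoubi constructed by Chern--Weil theory. For proper $Z$ we can now state Theorem \ref{thm:iso} in terms of the groups in Tamme's square.

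\begin{cor}
Let $Z$ be smooth and proper over $R$, and let $i>0$. The maps $\ch^{\rel}_{n,i}$ extend to an isomorphism
\[
\hK_i^{\rel}(\fX)\otimes\Q\xrightarrow{\cong}\bigoplus_{n\geq1}H^{2n-i}_{\rel}(Z,n)=\bigoplus_{n\geq1}H^{2n-i-1}_{\dR}(Z_F)/\Fil^n .
\]
If $k$ is finite, the restriction of the rigid syntomic regulator to $K_i^{\rel}(Z)$ extends to an isomorphism of $\hK_i^{\rel}(\fX)\otimes\Q$ with $\bigoplus_{n\geq1}H^{2n-i}_{\syn}(Z,n)$.
\end{cor}

\begin{proof}
The first assertion combines Theorems \ref{thm:iso} and \ref{thm:Tamme} with \eqref{eq:HKR}. For finite $k$ the map $H^{2n-i}_{\rel}(Z,n)\to H^{2n-i}_{\syn}(Z,n)$ is bijective, and it carries $\ch^{\rel}_{n,i}$ to the rigid syntomic regulator \cite[\S5]{Tam}.
\end{proof}

\end{document}
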